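# Trapping and intermittency along fluid trajectories in Navier–Stokes turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particle trapping and Lagrangian intermittency are derived from the Navier–Stokes equations in the form of inequalities whose inputs are equal-time Eulerian statistics. At any Reynolds number, the residence time in intense vorticity is bounded below in terms of the rates of vortex stretching and shear. In the inertial range, an anomalous Eulerian exponent and a non-vanishing energy flux force anomalous scaling of the dissipation accumulated by a particle, with no similarity hypothesis. If the equal-time fusion relation also holds, this quantity is at least as intermittent as the multifractal model predicts.

&nbsp;

Models of mixing, reaction and droplet growth in turbulence depend on the history of the small scales that a fluid element meets along its path [1]. Biferale *et al.* [2] recorded such histories in simulations at $R_\lambda$ up to about 280 and reached two conclusions. Velocity increments scale anomalously at lags above ten Kolmogorov times $\tau_\eta$. At shorter lags, particles remain in vortex filaments for much longer than dimensional analysis suggests, which gives these events an extra statistical weight. Later simulations measured residence times in vortical regions [3] and found multifractal scaling of the dissipation averaged along trajectories [4–6]. The usual explanation is the bridge relation of Borgas [7], which assigns one turnover time to each eddy. It is a phenomenological rule, and Bec *et al.* [6] have recently shown that for the dissipation it fails trajectory by trajectory.

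Rigorous work has addressed other aspects of the problem. Isett [8] and Chang [9] bound the roughness of trajectories from above, given a Hölder bound on the velocity. De Rosa *et al.* [10] prove that concentration of the dissipation forces anomalous Eulerian exponents. To our knowledge, no lower bound on trapping times or on Lagrangian intermittency has been published. In this Letter we obtain both. In each case the method is to limit the rate at which particles enter and leave the active part of the flow.

We consider the equations
$$
D\mathbf u=-\nabla P+\nu\Delta\mathbf u+\mathbf f,\qquad D=\partial_t+\mathbf u\cdot\nabla,\qquad \nabla\cdot\mathbf u=\nabla\cdot\mathbf f=0 \tag{1}
$$
in a periodic box of side $2\pi$, in large-scale units. For each $\nu$, the pair $(\mathbf u,\mathbf f)$ is assumed to be statistically stationary and smooth, with finite moments of the suprema of the fields and their derivatives. Brackets denote the average over the ensemble and the box, and $\|g\|_p=\langle|g|^p\rangle^{1/p}$. Particles obey $\dot{\mathbf X}=\mathbf u(\mathbf X,t)$ and start uniformly distributed. By incompressibility they stay so in every realization, and one-time averages over particles equal Eulerian averages. We set
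$$
e=\nu|\nabla\mathbf u|^2,\qquad \varepsilon=\langle e\rangle,\qquad E_\tau=\int_0^\tau e(\mathbf X(t),t)\,dt .
$$
We write $\delta_{\mathbf z}\mathbf u=\mathbf u(\mathbf x+\mathbf z)-\mathbf u(\mathbf x)$ and $g_\ell=G_\ell*g$, where $G_\ell$ is the Gaussian with variance $\ell^2$ in each coordinate.

We begin with trapping. Let $\boldsymbol\omega$ be the vorticity, $\mathbf n$ its direction and $S$ the strain. The stretching rate, including the small contribution of the force, is
$$
s=\mathbf n\cdot S\mathbf n+\mathbf n\cdot(\nabla\times\mathbf f)/|\boldsymbol\omega| .
$$
Fix a level $\Omega>0$ that $|\boldsymbol\omega|$ exceeds with positive probability, and put $y=(|\boldsymbol\omega|-\Omega)_+$ and $\varphi=y^2$. A stretching rate, a shear rate and an effective volume fraction of the intense region are defined by
$$
\sigma=\frac{2\langle y|\boldsymbol\omega|s_+\rangle}{\langle\varphi\rangle},\qquad
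\gamma^2=\sup_{\mathbf z\ne0}\frac{\langle\varphi\,|\delta_{\mathbf z}\mathbf u|^2\rangle}{|\mathbf z|^2\langle\varphi\rangle},\qquad
F=\frac{\langle\varphi\rangle^2}{\langle\varphi^2\rangle}.
$$
All three can be measured on snapshots.

**Theorem 1.** *Draw particles at time zero with probability proportional to $\varphi$. At each time up to*
$$
T=\frac1{16\sqrt{\sigma(\sigma+\gamma)}}, \tag{2}
$$
*at least half of them lie in the region $|\boldsymbol\omega|>\Omega$. Moreover, for uniformly distributed particles, $q\ge2$ and all $\tau>0$,*
$$
\big\langle(E_\tau/\tau)^q\big\rangle\ge\frac F2\Big(\frac{\nu\Omega^2}4\Big)^q\min(1,T/\tau)^{q-1}. \tag{3}
$$

*Proof.* We combine Constantin's budget for the vorticity magnitude [11] with a commutator estimate of DiPerna–Lions type [12]. Where $\boldsymbol\omega\neq0$,
$$
D|\boldsymbol\omega|=s|\boldsymbol\omega|+\nu\Delta|\boldsymbol\omega|-\nu|\boldsymbol\omega||\nabla\mathbf n|^2 .
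$$
Since $\varphi$ has a Lipschitz gradient, almost everywhere
$$
D\varphi-\nu\Delta\varphi=H,\qquad H=2y|\boldsymbol\omega|s-2\nu|\nabla y|^2-2\nu y|\boldsymbol\omega||\nabla\mathbf n|^2 .
$$
Stationarity gives $\langle H\rangle=0$. Therefore
$$
\|H\|_1=2\langle H_+\rangle\le2\sigma\langle\varphi\rangle,\qquad 2\nu\langle|\nabla y|^2\rangle\le\sigma\langle\varphi\rangle. \tag{4}
$$
Put $Q=\langle\varphi\rangle\sqrt{2\sigma/\nu}$. From $|\nabla\varphi|=2y|\nabla y|$ and the Cauchy–Schwarz inequality,
$$
\|\nabla\varphi\|_1\le Q,\qquad \langle|\delta_{\mathbf z}\mathbf u||\nabla\varphi|\rangle\le\gamma|\mathbf z|Q .
$$
The filtered field satisfies
$$
D\varphi_\ell=H_\ell+\nu\Delta\varphi_\ell+\int G_\ell(\mathbf z)\,[\mathbf u(\mathbf x)-\mathbf u(\mathbf x-\mathbf z)]\cdot\nabla\varphi(\mathbf x-\mathbf z)\,d\mathbf z .
$$
Let $c_1=\sqrt{2/\pi}$. Under $G_\ell$, one component of $\mathbf z$ has mean modulus $c_1\ell$, and $|\mathbf z|$ has mean $2c_1\ell$. Using $\nabla G_\ell=-\mathbf zG_\ell/\ell^2$ in the viscous term, we obtain
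$$
\|\varphi-\varphi_\ell\|_1\le c_1\ell Q,\qquad \|D\varphi_\ell\|_1\le2\sigma\langle\varphi\rangle+c_1Q(\nu/\ell+2\gamma\ell).
$$
Write $\varphi(t)$ for the value at the particle. Then $\langle|\varphi(t)-\varphi(0)|\rangle\le2\|\varphi-\varphi_\ell\|_1+t\|D\varphi_\ell\|_1$. The choice $\ell^2=\nu t/[2(1+\gamma t)]$ yields
$$
\langle|\varphi(t)-\varphi(0)|\rangle\le\langle\varphi\rangle\Big[2\sigma t+4c_1\sqrt{\sigma t(1+\gamma t)}\Big]. \tag{5}
$$
The fraction of drawn particles with $\varphi(t)=0$ is at most $\langle(\varphi(0)-\varphi(t))_+\rangle/\langle\varphi\rangle$. As $\varphi(0)$ and $\varphi(t)$ have the same mean, this is at most half the bracket in (5). For $t\le T$ it does not exceed $(1+1.6\sqrt{17})/16<1/2$.

Next, $e\ge\nu|\boldsymbol\omega|^2/2$, so $\langle\varphi(0)E_\tau\rangle\ge\langle\varphi\rangle\nu\Omega^2\tau/4$ for $\tau\le T$. Interpolation between $L^1$ and $L^2$ gives $\|\varphi\|_{q/(q-1)}\le\langle\varphi\rangle F^{-1/q}$. By Hölder's inequality, $\langle E_\tau^q\rangle\ge F(\nu\Omega^2\tau/4)^q$. For $\tau>T$, the interval $[0,\tau]$ contains at least $\tau/2T$ disjoint intervals of length $T$. The $q$th power is superadditive, so $\langle E_\tau^q\rangle\ge(\tau/2T)\langle E_T^q\rangle$, and (3) follows. ∎

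To compare $T$ with the dimensional estimate $1/\Omega$, take a level that carries a fraction $w$ of a vorticity moment of order $p\ge4$:
$$
\Omega^p\,\mathrm{Prob}(|\boldsymbol\omega|>2\Omega)\ge w\langle|\boldsymbol\omega|^p\rangle .
$$
We have $\varphi\le\Omega^{4-p}|\boldsymbol\omega|^{p-2}$ and $\langle\varphi\rangle\ge\Omega^2\,\mathrm{Prob}(|\boldsymbol\omega|>2\Omega)$. Hölder's inequality and the Calderón–Zygmund bound $\|\nabla\mathbf u\|_p\le C_p\|\boldsymbol\omega\|_p$ then give $\gamma^2\le C_p^2\Omega^2/w$. Thus, when $\sigma\le\Omega$,
$$
\Omega T\ge c_p\,w^{1/4}(\Omega/\sigma)^{1/2}. \tag{6}
$$
Weak stretching therefore forces residence over many rotation periods. At lags beyond $T$ it raises the bound (3) by a factor $(\Omega T)^{q-1}$ over its dimensional value. This is a quantitative version of the extra weight proposed in Ref. [2]. Whether $\sigma\ll\Omega$ in a given flow is a matter for measurement, although the weak strain found in intense vortices [13] suggests it.

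The square root in (2) cannot be improved using only the transport equation, (4) and the value of $\gamma$. For a large integer $j$, take
$$
\mathbf u=(\nu j\sin jx_2,0,0),\qquad \varphi=2+\cos x_1+\frac{j}{1+j^2}\sin x_1\sin jx_2 .
$$
Then $(D-\nu\Delta)\varphi=\nu\cos x_1\,[1+j^2(1+j^2)^{-1}\sin^2jx_2]$. The bounds (4) hold with $y=\sqrt\varphi$ and $\sigma\sim\nu$, while $\gamma\sim\nu j^2$. This $\varphi$ changes by order one along trajectories in a time $1/(\nu j)\sim(\sigma\gamma)^{-1/2}$.

We turn to the inertial range. From now on we assume that $0<\varepsilon_0\le\varepsilon\le\varepsilon_1$ and that each moment of $\nabla\mathbf f$ is bounded, uniformly in $\nu$. Eulerian scaling enters through the condition
$$
\langle|\delta_{\mathbf z}\mathbf u|^p\rangle\le A_p|\mathbf z|^{\zeta_p}\quad\text{for all }\mathbf z\text{ and }\nu. \tag{$\mathrm H_p$}
$$
Constants, including those implied by $\lesssim$, do not depend on $\nu$ or on the scales. When $\langle E_\tau^q\rangle$ follows a power law, we call its exponent $\chi_q$. Without intermittency, $\chi_q=q$. The bridge relation [7], together with Lagrangian refined similarity [4], predicts
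$$
\chi_q=\xi_{2q}=\zeta_p\qquad\text{for}\quad 2q=p-\zeta_p, \tag{7}
$$
where $\xi_{2q}$ is the exponent of the Lagrangian velocity structure function.

**Theorem 2.** *Assume $(\mathrm H_3)$ with $\zeta_3=1$, and $(\mathrm H_p)$ with $p/3<\zeta_p<1$ for one $p\in[2,3)$. Put*
$$
h=\frac{1-\zeta_p}{3-p}<\frac13,\qquad \mu=\frac{1-3h}{1-h}>0 .
$$
*There are $c,C,\tau_0>0$ such that, for all $q\ge1$ and $C\nu^{3(1-h)/4}\le\tau\le\tau_0$,*
$$
\big\langle(E_\tau/\varepsilon\tau)^q\big\rangle\ge2^{-q}\,(c\,\tau^{-\mu})^{q-1}. \tag{8}
$$

For small $\nu$ this range reaches below $\tau_\eta\sim\nu^{1/2}$. Taking $p=2$, an energy spectrum steeper than Kolmogorov's is already enough to force $\chi_q<q$ for every $q>1$.

One further equal-time assumption gives a one-sided version of (7). It is the fusion relation between dissipation and velocity increments [14], which has been tested numerically in Ref. [15]. We state it for the filtered increment $m=r|\nabla\mathbf u_r|$, capped at the large-scale velocity.

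**Theorem 3.** *Assume $(\mathrm H_p)$ with $p>3$ and $1<\zeta_p<p-2$. Put $q=(p-\zeta_p)/2$ and $\beta=(p-2-\zeta_p)/(p-3)$. Let $r\le1$ and $\nu\le r^{1+\zeta_p/p}$, and suppose that*
$$
\langle e\,\min(m,1)^{p-3}\rangle\ge c_0\,r^{\zeta_p-1}. \tag{9}
$$
*Then, with constants that depend on $c_0$,*
$$
\int_r^{Cr^\beta}\big(\tau^{-\zeta_p}\langle E_\tau^q\rangle\big)^{1/q}\,\frac{d\tau}\tau\ge c . \tag{10}
$$
*In particular, if (9) holds at each small $r$ as $\nu\to0$, any inertial-range exponent satisfies $\chi_q\le\zeta_p$.*

Both proofs use standard filtering estimates [8,16]. Let $\alpha=\zeta_p/p\in(0,1)$ and $\Sigma_\ell=(\mathbf u\otimes\mathbf u)_\ell-\mathbf u_\ell\otimes\mathbf u_\ell$. Writing these fields and their derivatives as integrals of increments, $(\mathrm H_p)$ with $p\ge2$ gives, for $j\ge0$,
$$
\|\mathbf u-\mathbf u_\ell\|_p\lesssim\ell^\alpha,\qquad
\|\nabla^{j+1}\mathbf u_\ell\|_p\lesssim\ell^{\alpha-1-j},\qquad
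\|\nabla^j\Sigma_\ell\|_{p/2}\lesssim\ell^{2\alpha-j}. \tag{11}
$$
Since $-\Delta P_\ell=\mathrm{tr}(\nabla\mathbf u_\ell)^2+\nabla\nabla:\Sigma_\ell$, we also have
$$
\|\nabla^j\Delta P_\ell\|_{p/2}\lesssim\ell^{2\alpha-2-j}. \tag{12}
$$
For $p>2$ the Calderón–Zygmund inequality gives $\|\nabla\nabla P_\ell\|_{p/2}\lesssim\ell^{2\alpha-2}$. Filtering and differentiating (1),
$$
D\nabla\mathbf u_\ell=(\mathbf u-\mathbf u_\ell)\cdot\nabla\nabla\mathbf u_\ell-(\nabla\mathbf u_\ell)^2-\nabla\nabla P_\ell-\nabla(\nabla\cdot\Sigma_\ell)+\nu\Delta\nabla\mathbf u_\ell+\nabla\mathbf f_\ell .
$$
Hence, for $p>2$, $\ell\le1$ and $\nu\lesssim\ell^{1+\alpha}$,
$$
\|D\nabla\mathbf u_\ell\|_{p/2}\lesssim\ell^{2\alpha-2}. \tag{13}
$$

The key step is to show that few particles meet a strong eddy during one turnover time. Fix $\lambda>0$ and $K,L\ge1$, and set
$$
R=Kr,\qquad\tau=Lr/\lambda,\qquad\rho=r^{\zeta_p}\lambda^{-p}.
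$$
For $0\le t\le\tau$, let $b(\mathbf x,t)=1$ if the particle located at $\mathbf x$ at time $t$ comes within distance $R$ of the set $\{m>\lambda\}$ at some time in $[0,\tau]$. Let $b=0$ otherwise. Put $W=\theta*b$, where $\theta$ is a fixed smooth probability density on the unit ball, dilated to radius $R$. Then $0\le W\le1$, $|\nabla W|\lesssim1/R$, and $W=1$ on $\{m>\lambda\}$.

**Lemma.** *Assume $(\mathrm H_p)$ with $p>2$, and let $r\le1$ and $\nu\le r^{1+\alpha}$. Then*
$$
\langle W\rangle=\langle b\rangle\le C_KL\rho . \tag{14}
$$
*For $V=W$ or $V=G_r*W$, and all $q\ge1$,*
$$
\int_0^\tau\langle Ve\rangle\,dt\le\langle E_\tau^q\rangle^{1/q}\,(C_{K,L}\,\rho)^{1-1/q}. \tag{15}
$$

*Proof.* For a kernel $\Theta$ and a field $g$, incompressibility gives
$$
D(\Theta*g)=\Theta*Dg+\int\nabla\Theta(\mathbf z)\cdot[\mathbf u(\mathbf x)-\mathbf u(\mathbf x-\mathbf z)]\,g(\mathbf x-\mathbf z)\,d\mathbf z . \tag{16}
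$$
Let $\ell=r/\sqrt2$ and $M=G_R*(r|\nabla\mathbf u_\ell|)$. By (11), (13) and (16),
$$
\|M\|_p\lesssim r^\alpha,\qquad\|DM\|_{p/2}\lesssim r^{2\alpha-1}.
$$
If $|\mathbf x-\mathbf x'|\le R$, then $|\mathbf x-\mathbf z|^2\le2|\mathbf x'-\mathbf z|^2+2R^2$, and so $G_\ell(\mathbf x'-\mathbf z)\le CK^3G_R(\mathbf x-\mathbf z)$. Since $\mathbf u_r=G_\ell*\mathbf u_\ell$, it follows that $m(\mathbf x')\le CK^3M(\mathbf x)$.

A particle with $b=1$ therefore meets a value $M>2\lambda'$, where $\lambda'=\lambda/(2CK^3)$. Either it starts with $M>\lambda'$, or the integral of $|DM|\mathbf 1_{M>\lambda'}$ along its path is at least $\lambda'$. Chebyshev's inequality gives $\mathrm{Prob}(M>\lambda')\le C_K\rho$. By the Markov and Hölder inequalities,
$$
\langle b\rangle\le C_K\big[\rho+(\tau/\lambda)\,r^{2\alpha-1}\rho^{1-2/p}\big]=C_K(1+L)\rho ,
$$
which proves (14).

Next, $V=\Theta*b$ with $\int|\nabla\Theta||\mathbf z|^\alpha d\mathbf z\lesssim R^{\alpha-1}$, and $Db=0$ in the sense of distributions. Thus (16) gives
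$$
\|DV\|_p\lesssim R^{\alpha-1},\qquad\|DV\|_1\lesssim R^{\alpha-1}\langle b\rangle^{1-1/p}. \tag{17}
$$
Let $V^*\le1$ be the maximum of $V$ along a trajectory during $[0,\tau]$. Since $r^\alpha/\lambda=\rho^{1/p}$,
$$
\langle V^*\rangle\le\langle V\rangle+\tau\|DV\|_1\le C_{K,L}\,\rho . \tag{18}
$$
The left side of (15) is at most $\langle V^*E_\tau\rangle$, and Hölder's inequality completes the proof. ∎

*Proof of Theorem 2.* We show that the set where $V=G_r*W$ is appreciable holds most of the dissipation. Localized energy balances are used in Ref. [10] for the opposite implication. Subtracting the resolved energy equation from the filtered one gives [17]
$$
(\partial_t+\mathbf u_r\cdot\nabla)k+\nabla\cdot\mathbf J=\Pi-e_r+Z, \tag{19}
$$
where $k=\frac12\mathrm{tr}\,\Sigma_r$, $\Pi=-\nabla\mathbf u_r:\Sigma_r$, and
$$
Z=\nu\Delta k+\nu|\nabla\mathbf u_r|^2+(\mathbf f\cdot\mathbf u)_r-\mathbf f_r\cdot\mathbf u_r ,
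$$
$$
\mathbf J=\int G_r(\mathbf z)\Big[\tfrac12|\mathbf u(\mathbf x-\mathbf z)-\mathbf u_r(\mathbf x)|^2+P(\mathbf x-\mathbf z)-P(\mathbf x)\Big]\,[\mathbf u(\mathbf x-\mathbf z)-\mathbf u_r(\mathbf x)]\,d\mathbf z .
$$
Because $\partial_\ell P_\ell=\ell\Delta P_\ell$, estimate (12) at order three yields
$$
\|\delta_{\mathbf z}P\|_{3/2}\lesssim\int_0^\infty\ell\,\min(\ell^{-4/3},|\mathbf z|\ell^{-7/3})\,d\ell\lesssim|\mathbf z|^{2/3}.
$$
Together with (11), this gives
$$
\|k\|_{3/2}\lesssim r^{2/3},\qquad\|\mathbf J\|_1\lesssim r,\qquad\|Z\|_1\lesssim\nu r^{-4/3}+r^{4/3}.
$$
The mean of (19) is $\langle\Pi\rangle=\varepsilon-\langle Z\rangle$.

Take $\lambda=\delta r^h$, with a small constant $\delta$. The anomalous exponent of order $p<3$ shows that weak eddies carry little flux:
$$
\langle|\Pi|\mathbf 1_{m\le\lambda}\rangle\le r^{-1}\lambda^{3-p}\|m\|_p^{p-2}\|\Sigma_r\|_{p/2}\lesssim r^{\zeta_p-1}\lambda^{3-p}=\delta^{3-p}.
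$$
Since $W=1$ where $m>\lambda$, we have $\langle W\Pi\rangle\ge\varepsilon-\|Z\|_1-C\delta^{3-p}$.

Now apply the Lemma at order three, so that $\rho=r/\lambda^3$. Multiply (19) by $W$, average, integrate over $[0,\tau]$ by parts, and divide by $\tau$. The transport terms produce three errors. By (11) and (17),
$$
|\langle k\,(\partial_t+\mathbf u_r\cdot\nabla)W\rangle|\lesssim r^{2/3}\big(R^{-2/3}+r^{1/3}/R\big)\lesssim K^{-2/3}.
$$
The spatial flux gives $|\langle\mathbf J\cdot\nabla W\rangle|\lesssim1/K$. By (14), each endpoint in time contributes at most
$$
\tau^{-1}\langle W\rangle^{1/3}\|k\|_{3/2}\le C_KL^{-2/3}.
$$
As $\langle We_r\rangle=\langle Ve\rangle$, we find
$$
\frac1\tau\int_0^\tau\langle Ve\rangle\,dt\ge\varepsilon-C\big(\delta^{3-p}+K^{-2/3}+\nu r^{-4/3}+r^{4/3}\big)-C_KL^{-2/3}. \tag{20}
$$
Choose $\delta$ small and $K$ large, and then $L$ large. The right side exceeds $3\varepsilon/4$ whenever $r$ and $\nu r^{-4/3}$ are below a fixed small constant. Since $\tau=(L/\delta)r^{1-h}$, this is the range stated in the theorem. Finally, $\rho=\delta^{-3}r^{1-3h}$ is a constant multiple of $\tau^\mu$, and (15) gives (8). ∎

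The same result holds with $e$ replaced by $2\nu|S|^2$ or $\nu|\boldsymbol\omega|^2$. Each has mean $\varepsilon$ and is at most $2e$, so by (20) its average against $V$ is at least $\varepsilon/2$.

*Proof of Theorem 3.* Use (15) with $V=W$, $K=L=1$ and $\tau=r/\lambda$. Because $2q=p-\zeta_p$, it becomes
$$
\lambda^{p-3}\langle e\,\mathbf 1_{m>\lambda}\rangle\lesssim r^{\zeta_p-1}\big(\tau^{-\zeta_p}\langle E_\tau^q\rangle\big)^{1/q}. \tag{21}
$$
Let $\lambda_0=\delta r^{1-\beta}$ with $\delta<1$, so that $\lambda_0^{p-3}=\delta^{p-3}r^{\zeta_p-1}$. Integrating over levels,
$$
\langle e\min(m,1)^{p-3}\rangle\le\varepsilon\lambda_0^{p-3}+(p-3)\int_{\lambda_0}^1\lambda^{p-3}\langle e\,\mathbf 1_{m>\lambda}\rangle\,\frac{d\lambda}\lambda .
$$
For small $\delta$, the first term is at most half the right side of (9). Inserting (21) and changing variable to $\tau$ gives (10). If $\langle E_\tau^q\rangle\lesssim\tau^{\chi_q}$ with $\chi_q>\zeta_p$, the integral in (10) would vanish as $r\to0$, since $\beta>0$. ∎

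Table I evaluates the bounds for the She–Lévêque exponents $\zeta_p=p/9+2-2(2/3)^{p/3}$ [18]. Letting $p\uparrow3$ in Theorem 2 gives $h\to0.291$ and $\mu\to0.178$.

| $q$ | No intermittency | Theorem 2 | Theorem 3 | $\xi_{2q}/\xi_2$ from Ref. [2] |
|---|---|---|---|---|
| 2 | 2 | $\le1.82$ | $\le1.71$ | $1.7\pm0.05$ |
| 5/2 | 2.5 | $\le2.23$ | $\le2.00$ | $2.0\pm0.05$ |
| 3 | 3 | $\le2.64$ | $\le2.26$ | $2.2\pm0.07$ |

TABLE I. Upper bounds on $\chi_q$, and the measured velocity exponents that Eq. (7) identifies with $\chi_q$.

The low-order fit $q-\chi_q\approx0.14\,q(q-1)$ of Ref. [6] gives $\chi_2\approx1.72$. Its slope at $q=1$ is somewhat smaller than $0.178$. Both sets of exponents are empirical approximations, so this is not a sharp test.

The forces along a trajectory, also examined in Ref. [2], connect these results to velocity increments. Consider a tracer whose molecular diffusivity equals the viscosity, so that $d\mathbf X=\mathbf u\,dt+\sqrt{2\nu}\,d\mathbf B$. Define $E_\tau$ along its path, and remove the impulses of pressure and forcing from its velocity increment:
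$$
\mathbf Y_\tau=\mathbf u(\mathbf X(\tau),\tau)-\mathbf u(\mathbf X(0),0)+\int_0^\tau(\nabla P-\mathbf f)(\mathbf X(t),t)\,dt .
$$
We use the backward martingale underlying the stochastic representations of Ref. [19]. Given the flow, the tracer has uniform density, so its reversed path is a diffusion with drift $-\mathbf u$. Along that path, Itô's formula and (1) show that the velocity has drift $\nabla P-\mathbf f$. Hence $-\mathbf Y_\tau$ is the final value of a continuous martingale with total quadratic variation $2E_\tau$. The Itô isometry and the Burkholder–Davis–Gundy inequalities give
$$
\langle|\mathbf Y_\tau|^2\rangle=2\varepsilon\tau,\qquad c_q\langle E_\tau^q\rangle\le\langle|\mathbf Y_\tau|^{2q}\rangle\le C_q\langle E_\tau^q\rangle . \tag{22}
$$

Theorems 2 and 3 extend to this tracer. Keep the same field $V$, built from the non-diffusing trajectories; only step (18) changes. By Itô's formula and Doob's inequality, its right side gains $C(\nu\tau/R^2+\sqrt{\nu\tau}/R)$. This is less than $\rho$ for small $\nu$, uniformly for $r$ fixed and $\lambda$ in a compact range. Under the hypotheses of Theorem 2, therefore,
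$$
\liminf_{\nu\to0}\frac{\langle|\mathbf Y_\tau|^{2q}\rangle}{\langle|\mathbf Y_\tau|^2\rangle^q}\ge c_q\,\tau^{-(q-1)\mu}\qquad(\tau\le\tau_0). \tag{23}
$$
Under those of Theorem 3, the exponent of $\langle|\mathbf Y_\tau|^{2q}\rangle$ is at most the multifractal value (7).

In summary, long residence in intense vorticity follows from weak stretching at every Reynolds number, and it raises the moments of the accumulated dissipation by an explicit factor. In the inertial range, Eulerian intermittency forces Lagrangian intermittency without any assumption on time correlations. Although the bridge relation for dissipation fails on individual trajectories [6], it survives as an inequality whenever the fusion relation holds. Smoothness, non-vanishing dissipation and the Eulerian exponents are assumed here, not derived. Theorem 1 does not distinguish filaments from sheets, and we have not derived the velocity exponents of non-diffusing particles or the dip in their local slopes. The main question left open is whether trapping at inertial scales makes the inequality of Theorem 3 strict.

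&nbsp;

[1] F. Toschi and E. Bodenschatz, Annu. Rev. Fluid Mech. **41**, 375 (2009).

[2] L. Biferale, G. Boffetta, A. Celani, A. Lanotte, and F. Toschi, arXiv:nlin/0402032 (2004).

[3] A. Bhatnagar *et al.*, Phys. Rev. E **94**, 053119 (2016); arXiv:1609.02601.

[4] R. Benzi, L. Biferale, E. Calzavarini, D. Lohse, and F. Toschi, Phys. Rev. E **80**, 066318 (2009).

[5] Y. Huang and F. G. Schmitt, J. Fluid Mech. **741**, R2 (2014).

[6] J. Bec, R. Mukherjee, S. Mukherjee, and S. S. Ray, arXiv:2611.03029 (2026).

[7] M. S. Borgas, Phil. Trans. R. Soc. Lond. A **342**, 379 (1993).

[8] P. Isett, arXiv:1307.0565 (2013).

[9] M.-Y. Chang, arXiv:2605.22006 (2026).

[10] L. De Rosa and P. Isett, arXiv:2212.08176 (2022); L. De Rosa, T. D. Drivas, M. Inversi, and P. Isett, arXiv:2502.10032 (2025).

[11] P. Constantin, Commun. Math. Phys. **129**, 241 (1990).

[12] R. J. DiPerna and P.-L. Lions, Invent. Math. **98**, 511 (1989).

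[13] D. Buaria, A. Pumir, E. Bodenschatz, and P. K. Yeung, New J. Phys. **21**, 043004 (2019).

[14] V. L'vov and I. Procaccia, Phys. Rev. Lett. **77**, 3541 (1996).

[15] A. Celani and D. Biskamp, Europhys. Lett. **46**, 332 (1999).

[16] P. Constantin, W. E, and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).

[17] M. Germano, J. Fluid Mech. **238**, 325 (1992).

[18] Z.-S. She and E. Lévêque, Phys. Rev. Lett. **72**, 336 (1994).

[19] P. Constantin and G. Iyer, Commun. Pure Appl. Math. **61**, 330 (2008); T. D. Drivas and G. L. Eyink, J. Fluid Mech. **829**, 153 (2017).
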